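\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\RR}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\renewcommand{\Re}{\operatorname{Re}}

\title{Instability of spatially periodic flows at the onset of rotating convection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
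We prove that near the onset of rotating Rayleigh--B\'enard convection between stress-free plates, all small spatially periodic convective flows are linearly and nonlinearly unstable in the infinite layer. This holds for every finite Prandtl number and every nonzero rotation rate, at stationary or oscillatory onset, for any planform and any dependence on time. It was previously predicted for steady rolls and squares by perturbation expansions. For weak rotation the smallness assumption is not needed.
\end{abstract}

\maketitle

\section{Introduction}

In this paper we take up a question going back to K\"uppers and Lortz \cite{KL}: does a rotating fluid layer heated from below support any stable regular pattern near the onset of convection? For stress-free plates and finite Prandtl number, Ponty, Passot and Sulem \cite{PPS}, Cox and Matthews \cite{CM} and Podvigina \cite{P} found by perturbation expansions that steady rolls and squares are unstable at every rotation rate. We prove instability for all small spatially periodic flows, steady or not, without classifying them.

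Consider the Boussinesq equations for $(x,z)\in\Omega=\RR^2\times(0,\pi)$,
\begin{equation}\label{bous}
\begin{aligned}
v_t+(v\cdot\nabla)v+\tau e_3\times v+\nabla\varpi&=\Delta v+\sqrt R\,\vt e_3,\qquad \nabla\cdot v=0,\\
\sigma(\vt_t+v\cdot\nabla\vt)&=\Delta\vt+\sqrt R\,v_3,
\end{aligned}
\end{equation}
with $\partial_zv_1=\partial_zv_2=v_3=\vt=0$ at $z=0,\pi$. Here $\sigma$ is the Prandtl number, $\pi^4R$ the Rayleigh number and $\pi^4\tau^2$ the Taylor number. Throughout,
\[
0<\sigma<\infty,\qquad \tau\ne0 .
\]
Eliminating the pressure by the Leray projection, we write \eqref{bous} for $U=(v,\vt)$, and its linearization about a solution $U$, as
\begin{equation}\label{abs}
U_t=\cL U+B(U,U),\qquad W_t=\cL W+M(U)W,\qquad M(U)W:=B(U,W)+B(W,U).
\end{equation}

For $k\in\RR^2$ and $n=0,1,2,\dots$, let $H_{k,n}$ be the space of divergence-free modes
\[
(v'\cos nz,\ v_3\sin nz,\ \vt\sin nz)\,e^{ik\cdot x},\qquad (v',v_3,\vt)\in\mathbb C^2\times\mathbb C\times\mathbb C,
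\]
with $v_3=\vt=0$ if $n=0$, and with the Euclidean norm of the coefficients. For a coset $\Gamma$ of a lattice $\Lambda\subset\RR^2$, let $X^j(\Gamma)$ be the space of sums $W=\sum_{k\in\Gamma,n}W_{k,n}$ with $W_{k,n}\in H_{k,n}$ and
\[
\|W\|_j:=\sum\langle k,n\rangle^j|W_{k,n}|<\infty,\qquad \langle k,n\rangle:=1+|k|+n .
\]
A \emph{$\Lambda$-periodic flow} is a real solution of \eqref{bous} in $C([0,\infty);X^1(\Lambda))$ with periodic pressure. Thus $\Lambda$ is the lattice of wave vectors. The mean horizontal velocity can be removed by passing to a frame moving with it, so we always take $U_{0,0}=0$.

\subsection{Onset}
The neutral curves for stationary and oscillatory instability of $U=0$ are
\begin{equation}\label{neutral}
R_s(k)=\frac{(1+|k|^2)^3+\tau^2}{|k|^2},\qquad
R_o(k)=2(1+\sigma)\,\frac{(1+|k|^2)^3+\sigma^2\tau^2/(1+\sigma)^2}{|k|^2}.
\end{equation}
Let $R_c$ be the minimum of $\min(R_s,R_o)$, and $\Sigma\subset\RR^2$ the set where it is attained. The following is classical; a proof is recalled in Section \ref{s:lin}.

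\begin{proposition}[\cite{C}]\label{p:onset}
The set $\Sigma$ consists of one or two circles $|k|=k_c$. At $R=R_c$, on each of them, $\cL|_{H_{k,1}}$ has either the simple eigenvalue $0$ (stationary circle) or a pair of simple eigenvalues $\pm i\omega\neq0$ (oscillatory circle). All other eigenvalues on the spaces $H_{k,n}$, $(k,n)\ne(0,0)$, have negative real part.
\end{proposition}

We denote these \emph{critical} eigenvalues by $i\omega_\alpha$, where $\alpha$ takes one or two values, and their continuations by $\lambda_\alpha(k,R)$. The growth rate
\[
\mu(R):=\min_{k\in\Sigma,\ \alpha}\Re\lambda_\alpha(k,R)
\]
has the sign and the order of magnitude of $R-R_c$.

Many flows bifurcate at $R_c$. They include rolls, squares and hexagons, traveling and standing waves \cite{KS}, and the cycles between three families of rolls described by Busse and Heikes \cite{BH}. For rigorous bifurcation results in a fixed cell see \cite{HMW}. A lattice may meet $\Sigma$ in arbitrarily many points, so the reduced dynamics can have arbitrarily large dimension.

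\subsection{Instability}
K\"uppers and Lortz \cite{KL} found that for $\sigma=\infty$ and Taylor number above about $2285$, rolls are unstable to rolls turned through roughly $58^\circ$. For finite $\sigma$ their calculation becomes singular at small angles \cite{CK}, because of a weakly damped mean flow. The resulting small-angle instability of steady rolls was analyzed in \cite{PPS,CM}, and extended to squares and to noncritical wave numbers in \cite{P}. A formal analysis of traveling rolls at small $\sigma$ and large $\tau$ is given in \cite{R}. Each of these works starts from an explicit expansion of the basic flow. We assume only the following.

\begin{hypothesis}\label{hyp}
$U$ is a $\Lambda$-periodic flow at Rayleigh parameter $R$, and

\noindent{\rm(H1)} $|R-R_c|\le\e$;

\noindent{\rm(H2)} $\|U(t)\|_1\le\e$ for all $t\ge0$;

\noindent{\rm(H3)} $|g|\ge\e^{1/100}$ for all $g\in\Lambda\setminus\{0\}$.
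\end{hypothesis}

Any fixed lattice satisfies (H3) for small $\e$, and the periods may grow like $\e^{-1/100}$. Let $\cT(t,s)$ be the solution operator of the linearized equation in \eqref{abs} on the divergence-free subspace of $L^2(\Omega)$. Define the mean square amplitude
\[
\cE(U):=\limsup_{t\to\infty}\frac1t\int_0^t\|U(s)\|_1^2\,ds .
\]
We call $U$ \emph{nonlinearly unstable} if there is $\eta>0$ with the following property. For every $\eta'>0$ there are times $0\le s<t$ and a solution $U+W$ of \eqref{bous} on $[s,t]$ such that
\[
\|W(s)\|_{H^1(\Omega)}\le\eta',\qquad \|W(t)\|_{H^1(\Omega)}\ge\eta .
\]
This is the failure of uniform Lyapunov stability under localized perturbations. For steady flows one can take $s=0$.

\begin{theorem}[Instability]\label{t:main}
There are $\e_0,c_0>0$, depending only on $\sigma$ and $\tau$, such that under Hypothesis \ref{hyp} with $\e\le\e_0$,
\begin{equation}\label{growth}
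\|\cT(t,0)\|_{L^2\to L^2}\ge c_0\exp\Big(\mu(R)\,t+\e^{-1/40}\int_0^t\|U(s)\|_1^2\,ds\Big)\qquad\text{for all }t\ge0 .
\end{equation}
If $R>R_c$, or if $\cE(U)>0$, then
\begin{equation}\label{lyap}
\limsup_{t\to\infty}\frac1t\log\|\cT(t,0)\|_{L^2\to L^2}\ \ge\ \max(\mu(R),0)+\tfrac12\,\e^{-1/40}\cE(U)\ >\ 0,
\end{equation}
and $U$ is nonlinearly unstable.
\end{theorem}

Thus above onset every flow satisfying Hypothesis \ref{hyp} is unstable. At or below onset the same is true of every such flow that does not decay in the mean, in particular of every nonzero steady, periodic or quasi-periodic one.

For weak rotation (H2) holds automatically at large times.

\begin{corollary}[Flows of any size]\label{c:global}
Fix $\sigma$ and $\Lambda$. There is $\tau_0>0$, and for each $0<|\tau|\le\tau_0$ there is $r>0$, with the following property. If $R_c<R<R_c+r$, then every smooth $\Lambda$-periodic flow satisfies Hypothesis \ref{hyp}, for some $\e\le\e_0$, from some time on. It is therefore linearly and nonlinearly unstable.
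\end{corollary}

Without rotation, the asymptotic theory predicts stable rolls near onset if $\sigma$ is large enough \cite{ZS,BB}. Arbitrarily weak rotation thus changes the answer.

\subsection{Growth rate/spectral expansion}
For steady flows on a fixed lattice we can compute an unstable eigenvalue. On a stationary circle put
\[
\chi:=\frac{\tau}{1+k_c^2},\qquad D:=-\tfrac12\,\partial_{|k|}^2\lambda(k_c,R_c)>0 .
\]
For $g\ne0$ write $\hat g=g/|g|$ and $\hat g^\perp=e_3\times\hat g$.

\begin{theorem}[Spectral expansion]\label{t:spec}
Fix $\Lambda$, and let $U$ run through a sequence of nonzero steady $\Lambda$-periodic flows with $\|U\|_1\to0$ and $R\to R_c$. Then $\Lambda$ meets a stationary circle $|k|=k_c$ of $\Sigma$, and
\[
v_3=k_c\sum_{g\in\Lambda,\ |g|=k_c}A_g\,e^{ig\cdot x}\sin z+O(\|U\|_1^2).
\]
Let $g$ maximize $|A_g|=:a$. Fix real $X$ and $Y\ne0$, and suppose that $\hat\lambda>0$ solves
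\begin{equation}\label{disp}
(\hat\lambda+d_+)(\hat\lambda+d_-)=-2D\chi XY,\qquad d_\pm:=D\Big(\frac{Y^2}{2k_c}\pm X\Big)^2 .
\end{equation}
Then $\cL+M(U)$ has an eigenvalue $a^{8/5}(\hat\lambda+o(1))$ on $X^0(q+\Lambda)$, where $q=a^{4/5}X\hat g+a^{2/5}Y\hat g^\perp$. In particular,
\begin{equation}\label{rate}
\sup\Re\spec_{L^2(\Omega)}\big(\cL+M(U)\big)\ge\Big(\tfrac5{12}\big(3k_c\chi^2\sqrt D\big)^{2/5}+o(1)\Big)a^{8/5}.
\end{equation}
\end{theorem}

The angle $a^{2/5}$ and the rate $a^{8/5}$ are those found for rolls and squares in \cite{CM,P}. The theorem justifies them and shows that the same dispersion relation holds for every planform.

\subsection{Discussion and open problems}
The mechanism is the one identified in \cite{PPS,CM}. Rotation gives a roll a velocity component along its axis. The associated Reynolds stress drives a mean flow, which in turn bends the roll. Theorem \ref{t:spec} is proved in Section \ref{s:steady} by a Lyapunov--Schmidt reduction of the Bloch operator followed by a rescaling of the reduced equation. This method is used for nonrotating convection in \cite{M} and for Turing patterns in \cite{SZJV,WZ}.

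For Theorem \ref{t:main} there is no eigenvalue problem, and the amplitudes of the basic flow are unknown functions of time. In Section \ref{s:gen} we choose a coset $p+\Lambda$ containing just one critical wave vector, placed at a small angle to the mode of $U$ that is largest in the mean square. We then estimate the growth of a determinant, rather than of a single solution, by a Riccati transformation and Liouville's formula. The leading part of the resulting trace is a sum of squares with a large positive coefficient, whatever the amplitudes do.

The exponents $1/100$ and $1/40$ are not optimized, and \eqref{rate} is only a lower bound. We do not treat flows that are not periodic in space, or whose periods are large compared with $\e^{-1/100}$. The leading term is odd in the angle, so it may cancel when the energy is spread evenly around $\Sigma$. Whether such a flow can be stable is open. The argument also does not apply to rigid plates, which damp the mean flow, or to $\sigma=\infty$, where there is no Reynolds stress.

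Constants $c,C>0$ depend only on $\sigma$ and $\tau$ unless stated otherwise. Evolution equations are understood in the mild sense.

\section{Linear stability of the conduction state}\label{s:lin}

The operator $\cL$ preserves each $H_{k,n}$. On $H_{k,0}$, $k\ne0$, the velocity is horizontal and orthogonal to $k$. The Coriolis force is then a gradient, and $\cL=-|k|^2$. These are the \emph{mean-flow} modes.

For $n\ge1$ put $K^2=|k|^2+n^2$ and write
\[
v'=i\frac nKf_1\hat k+if_2\hat k^\perp,\qquad v_3=\frac{|k|}Kf_1,
\]
where $\hat k$ is any unit vector if $k=0$. In the orthonormal coordinates $(f_1,f_2,\vt)$,
\begin{equation}\label{symbol}
\cL|_{H_{k,n}}=\begin{pmatrix}-K^2&\tau n/K&\sqrt R\,|k|/K\\ -\tau n/K&-K^2&0\\ \sqrt R\,|k|/(\sigma K)&0&-K^2/\sigma\end{pmatrix}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{p:onset}]
The eigenvalues of \eqref{symbol} solve $a_3\lambda^3+a_2\lambda^2+a_1\lambda+a_0=0$, where $a_3=\sigma$, $a_2=(1+2\sigma)K^2$, and
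\begin{align*}
a_1&=(2+\sigma)K^4+(\sigma\tau^2n^2-R|k|^2)/K^2,\qquad a_0=K^6+\tau^2n^2-R|k|^2,\\
a_1a_2-a_0a_3&=2(1+\sigma)^2K^6+2\sigma^2\tau^2n^2-(1+\sigma)R|k|^2 .
\end{align*}
By the Routh--Hurwitz criterion, all roots have negative real part exactly when $a_0>0$ and $a_1a_2-a_0a_3>0$. Both quantities increase strictly with $n$ and are positive at $k=0$. For $n=1$ they equal $|k|^2(R_s-R)$ and $(1+\sigma)|k|^2(R_o-R)$.

The function $y\mapsto((1+y)^3+b)/y$, with $b>0$, has positive second derivative for $y>0$. Its minimizer solves $(1+y)^2(2y-1)=b$ and increases strictly with $b$. Since $\tau\neq0$, the functions $R_s$ and $R_o$ therefore have nondegenerate minima at different values of $|k|$. So on each circle of $\Sigma$ exactly one of the two quantities vanishes at $R=R_c$. If $a_0=0$, then $a_1>0$, so $0$ is a simple root and the other two are stable. If $a_1a_2=a_0a_3$, the polynomial is $(a_3\lambda+a_2)(\lambda^2+a_0/a_2)$ with $a_0>0$.
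\end{proof}

The three roots satisfy $a_0=-\sigma\lambda_1\lambda_2\lambda_3$ and $a_1a_2-a_0a_3=-\sigma^2\prod_{i<j}(\lambda_i+\lambda_j)$. Hence, near a circle of $\Sigma$ and for $R$ near $R_c$, $\Re\lambda_\alpha$ is a smooth positive multiple of $R-R_s(k)$ or of $R-R_o(k)$. This gives the stated behavior of $\mu$, the positivity of $D$, and
\begin{equation}\label{relam}
\Re\lambda_\alpha\le C|R-R_c|-c\dist(k,\Sigma)^2,\qquad
\Re\lambda_\alpha\le-c(R_c-R)\quad\text{if }R\le R_c .
\end{equation}
We fix a small neighborhood of $\Sigma$ in which this holds and the critical eigenprojections are smooth.

By \eqref{symbol}, a critical eigenvector has $f_1\neq0$. Taking $f_1=K$ defines eigenfunctions $\phi_\alpha(k)\in H_{k,1}$ with
\begin{equation}\label{evec}
v'=i\Big(\hat k-\frac{\tau}{1+|k|^2+\lambda_\alpha}\,\hat k^\perp\Big),\qquad v_3=|k| .
\end{equation}
The \emph{coefficient} of $\phi_\alpha(k)$ in a function always refers to the corresponding eigenprojection.

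For $0<\gamma\le1$, call a sum of $\cL$-invariant subspaces of the $H_{k,n}$ \emph{$\gamma$-damped} if $|e^{t\cL}|\le Ce^{-\gamma\langle k,n\rangle^2t}$ on each summand.

\begin{lemma}\label{l:damp}
Let $R$ be close to $R_c$.
\begin{enumerate}
\item[(i)] The modes with $n\ge1$, with all critical eigenvectors removed, are $c$-damped.
\item[(ii)] For $0<\rho\le1$, the mean-flow modes with $|k|\ge\rho$ are $c\rho^2$-damped. So are the critical eigenvectors with $\dist(k,\Sigma)\ge\rho$, provided $|R-R_c|\le c\rho^2$.
\item[(iii)] Let $W_t=(\cL-\lambda)W+F$ on $[0,T]$ in a $\gamma$-damped subspace, with $|\Re\lambda|\le\gamma/4$. Then, for $1\le r\le\infty$ and with $C$ independent of $T$,
\[
\|W\|_{L^r(0,T;X^1)}\le C\gamma^{-1}\big(\|W(0)\|_1+\|F\|_{L^r(0,T;X^0)}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For large $K$, (i) holds because the off-diagonal entries of \eqref{symbol} are bounded. For bounded $K$ it follows from Proposition \ref{p:onset} by compactness. Part (ii) follows from $\cL|_{H_{k,0}}=-|k|^2$ and \eqref{relam}. For (iii), on a $\gamma$-damped subspace we have
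\begin{equation}\label{kernel}
\|e^{t\cL}F\|_1\le C(\gamma t)^{-1/2}e^{-\gamma t/2}\|F\|_0 .
\end{equation}
This kernel, multiplied by $e^{\gamma t/4}$, has integral $C/\gamma$. Apply Young's inequality in Duhamel's formula.
\end{proof}

\section{Coupling to the mean flow}\label{s:coupling}

The Leray projection acts on each Fourier mode as an orthogonal projection. Hence, uniformly in the lattice,
\begin{equation}\label{bil}
\|M(U)W\|_0\le C\|U\|_1\|W\|_1 .
\end{equation}
Modes $(k,n)$ and $(k',n')$ interact to give modes $(k+k',|n\pm n'|)$. In particular, two modes with $n=1$ give only $n=0$ and $n=2$. We write $W=W_o+W_e$ for the splitting into odd and even $n$.

If $v,w$ are the velocities of $U,W$, the vertical average of the horizontal part of $(v\cdot\nabla)w$ is the horizontal divergence of the vertical average of $v'\otimes w'$. Thus
\begin{equation}\label{bil0}
|(M(U)W)_{q,0}|\le C|q|\,\|U\|_0\|W\|_0 .
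\end{equation}

Only two interaction coefficients need to be computed. On a circle of $\Sigma$ put
\[
\chi_\alpha:=\frac{\tau}{1+k_c^2+i\omega_\alpha}.
\]
For every $\alpha$, $\Re\chi_\alpha$ is nonzero and has the sign of $\tau$.

\begin{lemma}\label{l:vertex}
Let $q\ne0$ be small, with $\dist(g,\Sigma)+|R-R_c|\le|q|$ and $q\cdot\hat g=O(|q|^2)$. Let $\nu$ be the unit vector orthogonal to $q$ with $\nu\cdot g>0$, and put $\Upsilon=(\nu,0,0)e^{iq\cdot x}\in H_{q,0}$. Let $m_{\alpha\beta}$ be the coefficient of $\Upsilon$ in $M(\overline{\phi_\alpha(g)})\phi_\beta(g+q)$, and let $b_{\alpha\beta}$ be the coefficient of $\phi_\beta(g+q)$ in $M(\phi_\alpha(g))\Upsilon$. Then
\begin{equation}\label{vertex}
m_{\alpha\beta}=\frac i2\,(q\cdot\hat g^\perp)(\overline{\chi_\alpha}+\chi_\beta)+O(|q|^2),\qquad
b_{\alpha\beta}=-ik_c\,\mathbf 1_{\alpha=\beta}+O(|q|).
\end{equation}
\end{lemma}

\begin{proof}
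We have $\nu=\hat g+O(|q|)$. By \eqref{evec}, the horizontal velocity coefficients of $\overline{\phi_\alpha(g)}$ and $\phi_\beta(g+q)$ are
\[
y=-i(\hat g-\overline{\chi_\alpha}\,\hat g^\perp)+O(|q|),\qquad y'=i(\hat g-\chi_\beta\,\hat g^\perp)+O(|q|).
\]
The average of $\cos^2z$ is $1/2$, so the divergence form above gives
\[
m_{\alpha\beta}=-\tfrac i2\big[(q\cdot y)(\nu\cdot y')+(q\cdot y')(\nu\cdot y)\big].
\]
Up to $O(|q|^2)$, the two products are $-(q\cdot\hat g^\perp)\overline{\chi_\alpha}$ and $-(q\cdot\hat g^\perp)\chi_\beta$. This proves the first formula.

In $M(\phi_\alpha(g))\Upsilon$, the advection of $\Upsilon$ is $O(|q|)$. The advection by $\Upsilon$ contributes the Leray projection of $-i(\nu\cdot g)e^{iq\cdot x}\phi_\alpha(g)$. Since the eigenvector depends smoothly on $k$, this equals $-ik_c\phi_\alpha(g+q)+O(|q|)$.
\end{proof}

\begin{remark}
Suppose that $g+q$ is obtained by turning $g$ through a small angle $\theta$. The mean flow relaxes at rate $|q|^2$. Eliminating it formally, a mode $A\phi_\alpha(g)$ adds
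\[
\frac{b_{\alpha\alpha}m_{\alpha\alpha}}{|q|^2}\,|A|^2\approx\frac{\Re\chi_\alpha}{\theta}\,|A|^2
\]
to the growth rate of $\phi_\alpha(g+q)$. This is large and positive when $\theta$ has the sign of $\tau$, for steady rolls and for waves traveling in either direction.
\end{remark}

\section{Steady flows}\label{s:steady}

We begin with the steady case, where the problem is spectral. In this section constants may also depend on $\Lambda$, $X$ and $Y$.

\begin{proof}[Proof of Theorem \ref{t:spec}]
\emph{Step 1: the basic flow.} Split $U$ into its component along the $\phi_\alpha(g')$, $g'\in\Lambda\cap\Sigma$, and a remainder. Since $\Lambda$ is fixed, the remainder is $c$-damped, so it is $O(\|U\|_1^2)$ in $X^1$. The largest critical coefficient is therefore comparable to $\|U\|_1$.

Two critical modes do not produce a mode with $n=1$. Hence the critical coefficients satisfy $\lambda_\alpha(g',R)A_{g',\alpha}=O(\|U\|_1^3)$. It follows that those on an oscillatory circle are $O(\|U\|_1^3)$, that the largest one lies on a stationary circle, and that $R-R_c=O(a^2)$. With $h:=a^{2/5}$ we have
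\[
U=U_c+O(h^5),\qquad U_c=\sum_{|g'|=k_c}A_{g'}\phi(g')=O(h^{5/2}),\qquad U_e=O(h^5),\qquad R-R_c=O(h^5).
\]

\emph{Step 2: reduction.} We have $q=h^2X\hat g+hY\hat g^\perp$. Let $\Upsilon$ be as in Lemma \ref{l:vertex}, and let $\Pi$ remove the $\Upsilon$-component. Put $\lambda=h^4\zeta$, with $\zeta$ in a fixed closed disc about $\hat\lambda$ contained in $\Re\zeta>0$. We seek an eigenfunction $\Upsilon+W$ with $W=\Pi W$. The eigenvalue equation becomes
\begin{equation}\label{LS}
W=(\lambda-\cL)^{-1}\Pi M(U)(\Upsilon+W),\qquad \lambda+|q|^2=[M(U)W]_\Upsilon .
\end{equation}
Here $[\,\cdot\,]_\Upsilon$ is the coefficient of $\Upsilon$. We have used $[M(U)\Upsilon]_\Upsilon=0$, which holds because $U_{0,0}=0$.

By \eqref{relam} and Lemma \ref{l:damp}, the map $(\lambda-\cL)^{-1}\Pi:X^0\to X^1$ has norm $O(h^{-4})$ on odd modes and $O(1)$ on even modes. The operator $M(U_o)=O(h^{5/2})$ reverses parity, while $M(U_e)=O(h^5)$ preserves it. So $(\lambda-\cL)^{-1}\Pi M(U)$ is $O(h^{1/2})$ in the norm $\|W_o\|_1+h^{-2}\|W_e\|_1$. The first equation in \eqref{LS} thus has a unique solution, holomorphic in $\zeta$, with $\|W_o\|_1=O(h^{-3/2})$. Substituting back gives
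\[
\|W_e\|_1=O(h),\qquad W_o=(\lambda-\cL)^{-1}M(U_c)\Upsilon+O(h^{-1/2}).
\]
By parity and \eqref{bil0}, the second equation becomes
\begin{equation}\label{LS2}
\lambda+|q|^2=\big[M(U_c)(\lambda-\cL)^{-1}M(U_c)\Upsilon\big]_\Upsilon+O(h^3).
\end{equation}

\emph{Step 3: the reduced equation.} The bracket in \eqref{LS2} is a sum over $g'$ of terms passing through $H_{g'+q,1}$. If $g'\ne\pm g$, then $g'\cdot\hat g^\perp\neq0$, so $\dist(g'+q,\Sigma)\ge ch$. The resolvent on that space is $O(h^{-2})$, and the term is $O(h^4)$.

For $g'=\pm g$, the noncritical eigenvalues contribute $O(h^6)$. Also
\[
|\pm g+q|-k_c=h^2\Big(\frac{Y^2}{2k_c}\pm X\Big)+O(h^4),\qquad \lambda(\pm g+q,R)=-h^4d_\pm+O(h^5).
\]
By Lemma \ref{l:vertex} applied to $\pm g$, the product of the two interaction coefficients is $\pm k_c\chi hY+O(h^2)$; this product does not depend on the sign of $\nu$. Since $|A_g|^2=h^5$, dividing \eqref{LS2} by $h^2$ gives
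\[
Y^2=k_c\chi Y\Big(\frac1{\zeta+d_+}-\frac1{\zeta+d_-}\Big)+O(h),
\]
uniformly on the disc. As $d_--d_+=-2DXY^2/k_c$, the limiting equation is \eqref{disp}. By Hurwitz's theorem there is a solution $\zeta=\hat\lambda+o(1)$. By the Bloch decomposition, the eigenvalue $h^4\zeta$ belongs to the $L^2(\Omega)$ spectrum.

Finally, let $w=(3k_c\chi^2\sqrt D)^{2/5}$, and choose $DX^2=w/3$, $DY^4=k_c^2w$ and $\chi XY<0$. Then \eqref{disp} reads
\[
\hat\lambda^2+\tfrac76w\hat\lambda+\tfrac1{144}w^2=\tfrac23w^2 ,
\]
which has the root $\hat\lambda=5w/12$. This proves \eqref{rate}.
\end{proof}

\section{General flows}\label{s:gen}

We now assume Hypothesis \ref{hyp} with $\e$ small, and prove \eqref{growth} and \eqref{lyap}. Put
\[
\delta:=\e^{1/20},\qquad \ell:=\delta^{-1/5},
\]
so that distinct points of $\Lambda$ are at distance at least $1/\ell$. Fix $T>0$ and write
\[
u(t):=\|U(t)\|_1\le\delta^{20},\qquad I=I(T):=\int_0^Tu^2\,dt,\qquad \tn W_r:=\|W\|_{L^r(0,T;X^1)} .
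\]
All constants are independent of $T$, $\Lambda$, $U$ and $\e$.

\subsection{Decomposition of the flow}
Let $\Lambda_c=\{g\in\Lambda:\dist(g,\Sigma)<\delta^4\}$. The discs of radius $1/(2\ell)$ about its points are disjoint and lie in a set of area $C/\ell$. So $\#\Lambda_c\le C\ell$. Write
\[
U=U_c+U_s,\qquad U_c=\sum_{g\in\Lambda_c}\sum_\alpha A_{g,\alpha}(t)\,\phi_\alpha(g),
\]
where $A_{g,\alpha}$ is the coefficient of $\phi_\alpha(g)$ in $U$. Then $\|U_c\|_1+\|U_s\|_1\le Cu$. Let $U_m$ be the horizontal mean of $U$, and set
\[
J:=\max_{g\in\Lambda_c}\int_0^T\sum_\alpha|A_{g,\alpha}|^2\,dt\qquad(J:=0\text{ if }\Lambda_c=\emptyset).
\]

\begin{lemma}\label{l:base}
We have
\[
\tn{U_s}_1\le C\delta^{-8}(\e+I),\qquad \tn{U_m}_1\le C(\e+I),\qquad I\le C\ell^2J+\e .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{l:damp}(i) and (ii), $U_s$ lies in a $c\delta^8$-damped subspace and $U_m$ in a $c$-damped one. Since $\|B(U,U)\|_0\le Cu^2$, the first two bounds follow from Lemma \ref{l:damp}(iii) with $r=1$. Consequently
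\[
\tn{U_s}_2^2\le C\e\tn{U_s}_1\le C\delta^{12}(\e+I).
\]
By the Cauchy--Schwarz inequality, $\tn{U_c}_2^2\le C(\#\Lambda_c)^2J$. Hence $I\le C\ell^2J+C\delta^{12}(\e+I)$, which gives the last bound.
\end{proof}

\subsection{Choice of Bloch vector}

\begin{lemma}\label{l:p}
Every arc of angle $\delta$ on a circle of $\Sigma$ contains a point $p$ such that
\begin{equation}\label{sep}
\dist\big(p+g',\Sigma\cup\{0\}\big)\ge\delta^4\qquad\text{for all }g'\in\Lambda\setminus\{0\}.
\end{equation}
\end{lemma}

\begin{proof}
Only vectors with $|g'|\le C$ can violate \eqref{sep}, and there are at most $C\ell^2$ of them. Fix one, and let $\theta$ be the angle between $p$ and $g'$. If \eqref{sep} fails, then
\[
|p+g'|^2=k_c^2+|g'|^2+2k_c|g'|\cos\theta
\]
is within $C\delta^4$ of one of at most three fixed numbers. Since $|g'|\ge1/\ell$, this confines $\cos\theta$ to three intervals of length $C\ell\delta^4$, and so confines $\theta$ to a set of measure $C\ell^{1/2}\delta^2$. The total excluded angle is at most $C\ell^{5/2}\delta^2=C\delta^{3/2}<\delta$.
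\end{proof}

Let $g\in\Lambda_c$ attain the maximum in $J$, and abbreviate $A_\alpha=A_{g,\alpha}$. On the circle of $\Sigma$ nearest to $g$, choose $p$ satisfying \eqref{sep} with
\[
\arg p=\arg g+\theta\operatorname{sgn}\tau,\qquad \delta\le\theta\le2\delta .
\]
Then $q:=p-g$ satisfies
\begin{equation}\label{q}
c\delta\le|q|\le C\delta,\qquad q\cdot\hat g=O(\delta^2),\qquad (q\cdot\hat g^\perp)\Re\chi_\alpha\ge c\delta\quad\text{for all }\alpha .
\end{equation}
If $\Lambda_c=\emptyset$, take any $p\in\Sigma$ satisfying \eqref{sep}.

\subsection{The reduced equation}
We work in $X^1(p+\Lambda)$. Let $E$ be the span of the functions $\phi_\beta:=\phi_\beta(p)$, so that $\dim E\le2$. Let $Q$ be the eigenprojection onto $E$ and $\iota$ the inclusion of $E$. Put $\lambda_\beta=\lambda_\beta(p,R)$ and $\cL_E=\cL|_E$. Then
\[
\mu(R)\le\Re\lambda_\beta,\qquad |\Re\lambda_\beta|\le C\e .
\]
By \eqref{sep} and Lemma \ref{l:damp}, the range of $1-Q$ is $c\delta^8$-damped.

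Let $\Psi(t):E\to X^1(p+\Lambda)$ solve the linearized equation with $\Psi(0)=\iota$, and set $G=Q\Psi$. As long as $G$ is invertible, define
\[
\Phi:=(1-Q)\Psi G^{-1},\qquad N:=QM(U)(\iota+\Phi).
\]
Substituting $\Psi=(\iota+\Phi)G$ into the linearized equation gives
\begin{align}
G_t&=(\cL_E+N)G,& G(0)&=\mathrm{Id},\label{G}\\
\Phi_t&=\cL\Phi-\Phi\cL_E+(1-Q)M(U)(\iota+\Phi)-\Phi N,&\Phi(0)&=0.\label{ric}
\end{align}
We compare $\Phi$ with the solution of
\begin{equation}\label{ric1}
\Phi^1_t=\cL\Phi^1-\Phi^1\cL_E+M(U_c)\iota,\qquad \Phi^1(0)=0 .
\end{equation}
The forcing in \eqref{ric1} contains only $n=0$ and $n=2$, so $Q\Phi^1=0$. Applied to $\phi_\beta$, equations \eqref{ric} and \eqref{ric1} have the form treated in Lemma \ref{l:damp}(iii), with $\lambda=\lambda_\beta$.

\begin{lemma}\label{l:ric}
The map $G$ is invertible on $[0,T]$, and
\[
\tn\Phi_\infty+\tn{\Phi^1}_\infty\le C\delta^{12},\qquad \tn{\Phi-\Phi^1}_1\le C\delta^{-16}(\e+I).
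\]
\end{lemma}

\begin{proof}
Consider an initial interval on which $G$ is invertible and $\|\Phi\|_1\le1$. There $|N|\le Cu$, and the last two terms of \eqref{ric} are bounded in $X^0$ by $Cu$. Lemma \ref{l:damp}(iii) with $r=\infty$ gives $\|\Phi\|_1\le C\delta^{-8}\e=C\delta^{12}<1/2$. By \eqref{G}, $G^{-1}$ stays bounded on this interval. By continuity the interval extends to $[0,T]$. The same estimate applies to $\Phi^1$, and $r=2$ gives $\tn\Phi_2\le C\delta^{-8}I^{1/2}$.

The difference $\Phi-\Phi^1$ is forced by $(1-Q)\big(M(U_s)\iota+M(U)\Phi\big)-\Phi N$. The norm of this in $L^1(0,T;X^0)$ is at most
\[
C\tn{U_s}_1+CI^{1/2}\tn\Phi_2\le C\delta^{-8}(\e+I).
\]
Lemma \ref{l:damp}(iii) with $r=1$ completes the proof.
\end{proof}

The next estimate is the main step.

\begin{proposition}\label{p:trace}
We have $\displaystyle\int_0^T\Re\tr N\,dt\ge c\delta^{-1}J-C\ell^2(\e+I)$.
\end{proposition}

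\begin{proof}
\emph{Step 1: removal of small terms.} All elements of $E$ have the same wave vector $p$, so $QM(U)\iota=QM(U_m)\iota$. Therefore
\[
N=QM(U_c)\Phi^1+Q\big[M(U_m)\iota+M(U)(\Phi-\Phi^1)+M(U_s)\Phi^1\big].
\]
By Lemmas \ref{l:base} and \ref{l:ric}, the time integral of the norm of the second term is at most
\[
C\big(1+\e\delta^{-16}+\delta^{12}\delta^{-8}\big)(\e+I)\le C(\e+I).
\]
If $\Lambda_c=\emptyset$, then $U_c=0$ and we are done.

Otherwise, $\Phi^1\phi_\beta$ consists of modes $(p+g',0)$ and $(p+g',2)$ with $g'\in\Lambda_c$. Separate the mode $(q,0)$, which comes from $g'=-g$:
\[
\Phi^1\phi_\beta=V_\beta(t)\Upsilon+Z_\beta ,
\]
with $\Upsilon$ as in Lemma \ref{l:vertex}. For $g'\ne-g$ we have $|p+g'|\ge|g+g'|-|q|\ge1/(2\ell)$. So $Z_\beta$ lies in a $c\ell^{-2}$-damped subspace, and $\tn{Z_\beta}_2\le C\ell^2I^{1/2}$. Its contribution to the integral of the trace is at most $C\ell^2I$ in modulus.

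Only the mode $g$ of $U_c$ maps $\Upsilon$ back to wave vector $p$. We conclude that
\begin{equation}\label{tr1}
\int_0^T\tr N\,dt=\int_0^T\sum_{\alpha',\beta}b_{\alpha'\beta}A_{\alpha'}V_\beta\,dt+O\big(\ell^2(\e+I)\big).
\end{equation}

\emph{Step 2: the mean flow.} Since $U$ is real, its critical part at $-g$ is $\sum_\alpha\overline{A_\alpha\phi_\alpha(g)}$. From \eqref{ric1} and \eqref{abs},
\[
\dot V_\beta=-(|q|^2+\lambda_\beta)V_\beta+\sum_\alpha m_{\alpha\beta}\overline{A_\alpha},\qquad
\dot A_\alpha=\lambda_\alpha(g,R)A_\alpha+F_\alpha,\qquad |F_\alpha|\le Cu^2 .
\]
Define
\[
\kappa_{\alpha\beta}:=|q|^2+\lambda_\beta+\overline{\lambda_\alpha(g,R)}=|q|^2+i(\omega_\beta-\omega_\alpha)+O(\delta^4).
\]
Then $\kappa_{\beta\beta}=|q|^2(1+O(\delta^2))$, and $|\kappa_{\alpha\beta}|\ge c$ for $\alpha\ne\beta$. Since $m_{\alpha\beta}=O(\delta)$, in all cases $|m_{\alpha\beta}/\kappa_{\alpha\beta}|\le C/\delta$. The function
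\[
\tilde V_\beta:=V_\beta-\sum_\alpha\frac{m_{\alpha\beta}}{\kappa_{\alpha\beta}}\overline{A_\alpha}
\]
satisfies $|\tilde V_\beta(0)|\le C\e/\delta$ and
\[
\frac{d}{dt}\tilde V_\beta=-(|q|^2+\lambda_\beta)\tilde V_\beta-\sum_\alpha\frac{m_{\alpha\beta}}{\kappa_{\alpha\beta}}\overline{F_\alpha} .
\]
As $|q|^2+\Re\lambda_\beta\ge c\delta^2$, we get $\int_0^T|\tilde V_\beta|\,dt\le C\delta^{-3}(\e+I)$. Since $|A_{\alpha'}|\le C\e$, the contribution of $\tilde V_\beta$ to \eqref{tr1} is $O(\delta^{17}(\e+I))$.

\emph{Step 3: the sign.} What remains of the integrand in \eqref{tr1} is
\[
\sum_{\alpha,\alpha',\beta}\frac{b_{\alpha'\beta}m_{\alpha\beta}}{\kappa_{\alpha\beta}}\,A_{\alpha'}\overline{A_\alpha}.
\]
If $\alpha\ne\beta$, the coefficient is $O(\delta)$. If $\alpha=\beta\ne\alpha'$, it is $O(1)$, because $b_{\alpha'\beta}=O(\delta)$. If $\alpha=\alpha'=\beta$, then by \eqref{vertex} it equals
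\[
\frac{k_c(q\cdot\hat g^\perp)\Re\chi_\beta}{|q|^2}+O(1),
\]
whose real part is at least $c/\delta$ by \eqref{q}. So at each time the real part of the sum is at least $c\delta^{-1}\sum_\beta|A_\beta|^2$. Integrating proves the proposition.
\end{proof}

\subsection{Linear instability}

\begin{proof}[Proof of \eqref{growth}]
We have $\delta^{-1}\ell^{-2}=\delta^{-3/5}$ and $\ell^2=\delta^{-2/5}$. Proposition \ref{p:trace} and Lemma \ref{l:base} give
\[
\int_0^T\Re\tr N\,dt\ge c\delta^{-3/5}(I-\e)-C\delta^{-2/5}(\e+I)\ge2\delta^{-1/2}I-1 .
\]
Apply Liouville's formula to \eqref{G}. Since $\dim E\le2$, the Euclidean operator norm of $G(T)$ in the basis $\phi_\beta$ satisfies
\begin{equation}\label{Glower}
|G(T)|\ge|\det G(T)|^{1/\dim E}\ge\exp\big(\mu(R)T+\delta^{-1/2}I-1\big).
\end{equation}

To pass to $L^2(\Omega)$, choose a unit vector $y$ with $|G(T)y|=|G(T)|$. For $p'$ near $p$, consider the solution in $X^1(p'+\Lambda)$ with datum $\sum_\beta y_\beta\phi_\beta(p')$. Because $0\notin p+\Lambda$, the symbols of $\cL$ and of the Leray projection are continuous at every point of $p+\Lambda$. By Duhamel's formula, the Fourier coefficients of this solution at time $T$ are therefore continuous in $p'$.

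Integrate these solutions over a small disc centered at $p$, whose translates by $\Lambda$ are disjoint. This gives a solution in $L^2(\Omega)$. Plancherel's theorem, as the disc shrinks, yields $\|\cT(T,0)\|_{L^2\to L^2}\ge c|G(T)|$. Since $\delta^{-1/2}=\e^{-1/40}$, \eqref{growth} follows from \eqref{Glower}.
\end{proof}

For $R>R_c$, \eqref{lyap} is immediate from \eqref{growth}. For $R\le R_c$ we need to know that a flow which does not decay cannot be too weak.

\begin{lemma}\label{l:sub}
If $R\le R_c$ and $\cE(U)>0$, then $R_c-R\le C\ell^2\cE(U)$.
\end{lemma}

\begin{proof}
The odd and even parts of $U$ satisfy
\[
\partial_tU_o=\cL U_o+M(U_e)U_o,\qquad \partial_tU_e=\cL U_e+B(U_o,U_o)+B(U_e,U_e).
\]
The even modes are $c\ell^{-2}$-damped. Apply Lemma \ref{l:damp}(iii) with $r=1$, and absorb the last term using $\ell^2\e\ll1$. This gives
\begin{equation}\label{even}
\int_0^t\|U_e\|_1\,ds\le C\ell^2\Big(\e+\int_0^t\|U_o\|_1^2\,ds\Big)\le C\ell^2(\e+I(t)).
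\end{equation}
Let $\mu_1=c(R_c-R)$, with $c$ as in \eqref{relam}. By \eqref{relam} and \eqref{kernel}, on odd modes
\[
\|e^{t\cL}F\|_1\le Ce^{-\mu_1t}\|F\|_1,\qquad \|e^{t\cL}F\|_1\le Ce^{-\mu_1t}\big(1+t^{-1/2}e^{-ct}\big)\|F\|_0 .
\]
Hence $y(t):=\sup_{s\le t}e^{\mu_1s}\|U_o(s)\|_1$ satisfies
\[
y(t)\le C\e+C\int_0^t\|U_e\|_1\,y\,ds+C\e\,y(t).
\]
Gronwall's inequality and \eqref{even} give $\|U_o(t)\|_1\le C\e\exp(-\mu_1t+C\ell^2I(t))$. If $\mu_1>C\ell^2\cE(U)$, then $U_o$ decays exponentially. The first inequality in \eqref{even} then shows that $\|U_e\|_1$ is integrable on $(0,\infty)$. So $\cE(U)=0$, contrary to assumption.
\end{proof}

Under the assumptions of the lemma,
\[
\mu(R)\ge-C\delta^{-2/5}\cE(U)\ge-\tfrac12\delta^{-1/2}\cE(U).
\]
Together with \eqref{growth}, this proves \eqref{lyap} in the remaining case.

\section{Nonlinear instability}\label{s:nonlin}

We complete the proof of Theorem \ref{t:main} by adapting the standard argument for equilibria \cite[Section 5.1]{H} to time-dependent flows. Here constants may depend on $U$.

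Define the spaces $H^r$ by reflection to $\RR^2\times(\RR/2\pi\mathbb Z)$. Since $L^{3/2}\subset H^{-1/2}$,
\[
\|B(W,W')\|_{H^{-1/2}}\le C\|W\|_{H^1}\|W'\|_{H^1}.
\]
The operator $M(U(t)):H^1\to L^2$ is bounded uniformly in $t$. So, for $0<t-s\le1$, Duhamel's formula shows that $\cT(t,s)$ is uniformly bounded on $H^1$ and maps $H^{-1/2}$ to $H^1$ with norm at most $C(t-s)^{-3/4}$. The perturbation equation
\[
W_t=\cL W+M(U)W+B(W,W)
\]
is therefore locally well posed in $H^1$, and its solutions continue while their $H^1$ norm is bounded.

\begin{proposition}
If \eqref{lyap} holds, then $U$ is nonlinearly unstable.
\end{proposition}

\begin{proof}
By subadditivity, the limit
\[
\beta:=\lim_{t\to\infty}t^{-1}\log\sup_{s\ge0}\|\cT(s+t,s)\|_{H^1\to H^1}
\]
exists and is less than $+\infty$. It is positive by \eqref{lyap}, since $\cT(1,0)$ maps $L^2$ to $H^1$. Put $\beta_1=3\beta/4$ and $\beta_2=5\beta/4$, so that $2\beta_1>\beta_2$. Then
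\begin{equation}\label{upper}
\|\cT(t,s)\|_{H^{-1/2}\to H^1}\le C\big(1+(t-s)^{-3/4}\big)e^{\beta_2(t-s)} .
\end{equation}

Let $K>1$. Since $\beta_1<\beta$, there are $s<t_1$ and a real $W_0$ with $\|W_0\|_{H^1}=1$ such that
\[
t\mapsto e^{-\beta_1(t-s)}\|\cT(t,s)W_0\|_{H^1}
\]
exceeds $K$ at $t=t_1$. Let $t_*$ maximize this function on $[s,t_1]$. The linear solution $w(t)=\cT(t,s)W_0/\|\cT(t_*,s)W_0\|_{H^1}$ satisfies
\[
\|w(s)\|_{H^1}\le1/K,\qquad \|w(t_*)\|_{H^1}=1,\qquad \|w(t)\|_{H^1}\le e^{-\beta_1(t_*-t)}\quad(s\le t\le t_*).
\]

Let $W$ solve the perturbation equation with $W(s)=2\eta\,w(s)$. As long as $t\le t_*$ and $\|W(t)\|_{H^1}\le4\eta e^{-\beta_1(t_*-t)}$, Duhamel's formula, \eqref{upper} and $2\beta_1>\beta_2$ give
\[
\|W(t)-2\eta\,w(t)\|_{H^1}\le C_1\eta^2e^{-2\beta_1(t_*-t)},
\]
with $C_1$ independent of $K$. Take $\eta=1/C_1$. The assumed bound then improves to $3\eta e^{-\beta_1(t_*-t)}$, so it persists up to $t_*$. We obtain $\|W(t_*)\|_{H^1}\ge\eta$ and $\|W(s)\|_{H^1}\le2\eta/K$, with $K$ arbitrary.
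\end{proof}

\section{Flows of arbitrary size}\label{s:global}

It remains to prove Corollary \ref{c:global}. In this section constants depend on $\sigma$ and $\Lambda$, but not on $\tau$. We write $\|U\|^2$ for the mean of $|v|^2+\sigma\vt^2$ over a cell. The nonlinearity and the Coriolis force do not contribute to its time derivative.

For $\tau=0$, the operator $\cL$ is self-adjoint in this norm. At $R=27/4$ it is nonpositive, and its kernel is spanned by the $\phi(g)$ with $g\in\Lambda$ and $|g|^2=1/2$. This set may be empty. The rest of the spectrum is bounded away from zero. Also $R_c\to27/4$ as $\tau\to0$.

Let $\tau$ be small and let $R>R_c$ be close to $27/4$. The kernel continues to an eigenspace with a single real eigenvalue $\lambda$. As in Section \ref{s:lin}, $\lambda$ is a bounded positive multiple of $R-R_s(g)$, so $\lambda\le C(R-R_c)$. Let $\pi_\tau$ be the eigenprojection. Then $\pi_\tau=\pi_0+O(\tau)$, where $\pi_0$ is orthogonal. We now write $U_c=\pi_\tau U$ and $U_s=U-U_c$.

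The next lemma uses a shift of the mean temperature, as in the classical trapping argument for the Lorenz equations \cite{L}.

\begin{lemma}\label{l:trap}
Let $\mathcal Q$ be a quadratic form with $\frac12\|U\|^2\le\mathcal Q(U)\le2\|U\|^2$. Suppose that a smooth $\Lambda$-periodic flow satisfies
\begin{equation}\label{diss}
\frac d{dt}\mathcal Q(U)\le\eta\|U\|^2-c\|U_s\|^2
\end{equation}
for large $t$, with $\eta>0$ sufficiently small. Then $\limsup_{t\to\infty}\|U\|^2\le C\eta$.
\end{lemma}

\begin{proof}
Let $\Theta$ be the mean of $\vt\sin2z$, so that $|\Theta|\le C\|U_s\|$. The horizontal mean of $v_3$ vanishes. Hence
\[
\dot\Theta=-\frac4\sigma\Theta+2\,\mathrm{mean}(v_3\vt\cos2z).
\]
For $U_c$, the temperature is a positive constant multiple of $v_3$, and both are proportional to $\sin z$. The mean of $\sin^2z\cos2z$ is $-1/4$. Therefore
\[
\dot\Theta\le-c\|U_c\|^2+C\|U_s\|\,\|U\|+C\|U_s\|\le-c_1\|U\|^2+C\|U_s\|^2+C\|U_s\| .
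\]
For small $\eta$, the function $F=\mathcal Q(U)+2\eta\Theta/c_1$ thus satisfies $\dot F\le-\eta\|U\|^2+C\eta^2$. Also $|F-\mathcal Q|\le\frac12\mathcal Q+C\eta^2$. Hence $\dot F\le-c\eta F+C\eta^2$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:global}]
The quadratic form of $\cL$ does not depend on $\tau$, so
\begin{equation}\label{form}
\langle\cL W,W\rangle\le C|R-\tfrac{27}4|\,\|\pi_0W\|^2-c\|(1-\pi_0)W\|^2
\end{equation}
for real $W$. Since $\|U_s\|\le\|(1-\pi_0)U\|+C|\tau|\|U\|$, inequality \eqref{diss} holds with $\mathcal Q=\|U\|^2$ and $\eta=C(|R-\frac{27}4|+\tau^2)$. For small $\tau_0$ and $r$, Lemma \ref{l:trap} gives
\[
m:=\limsup_{t\to\infty}\|U\|^2\le1 .
\]

Next take $\mathcal Q=\|U_c\|^2+\|U_s\|^2$. Since $\|\pi_0U_s\|\le C|\tau|\|U_s\|$, \eqref{form} shows that the linear terms contribute at most $2\lambda\|U_c\|^2-c\|U_s\|^2$ to $\dot{\mathcal Q}$.

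The difference $\mathcal Q-\|U\|^2=-2\langle U_c,U_s\rangle$ is a quadratic form of size $O(\tau)$ in the finitely many modes $(g,1)$ with $|g|^2=1/2$. The term $B(U_c,U_c)$ has no component in these modes. Writing $B$ in divergence form, we see that the nonlinear terms contribute at most $C|\tau|\|U\|^2\|U_s\|$. So \eqref{diss} holds for large $t$ with $\eta=C(R-R_c+\tau^2m)$. Lemma \ref{l:trap} gives $m\le C(R-R_c+\tau^2m)$. For small $\tau_0$ it follows that
\[
m\le C(R-R_c).
\]

The energy identity now gives $\int_t^{t+1}\|U\|_{H^1}^2\,ds\le C(R-R_c)$ for large $t$, with norms taken over a cell. So each such unit interval contains a time at which $\|U\|_{H^1}\le C(R-R_c)^{1/2}$. Local well-posedness for small $H^1$ data and parabolic smoothing yield
\[
\|U(t)\|_1\le C\|U(t)\|_{H^3}\le C(R-R_c)^{1/2}\qquad\text{for all large }t .
\]
Given $\tau$, choose $\e\le\e_0$ so small that $\Lambda$ satisfies (H3). Then choose $r$ so small that (H1) holds and the last bound implies (H2). Theorem \ref{t:main} applies, since $R>R_c$.
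\end{proof}

\begin{thebibliography}{SZJV}

\bibitem[BB]{BB} F.~H. Busse and E.~W. Bolton, \emph{Instabilities of convection rolls with stress-free boundaries near threshold}, J. Fluid Mech. 146 (1984).

\bibitem[BH]{BH} F.~H. Busse and K.~E. Heikes, \emph{Convection in a rotating layer: a simple case of turbulence}, Science 208 (1980).

\bibitem[C]{C} S. Chandrasekhar, \emph{Hydrodynamic and Hydromagnetic Stability}, Clarendon Press, Oxford, 1961.

\bibitem[CK]{CK} T. Clune and E. Knobloch, \emph{Pattern selection in rotating convection with experimental boundary conditions}, Phys. Rev. E 47 (1993).

\bibitem[CM]{CM} S.~M. Cox and P.~C. Matthews, \emph{Instability of rotating convection}, J. Fluid Mech. 403 (2000).

\bibitem[H]{H} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem[HMW]{HMW} C.-H. Hsia, T. Ma and S. Wang, \emph{Stratified rotating Boussinesq equations in geophysical fluid dynamics: dynamic bifurcation and periodic solutions}, J. Math. Phys. 48 (2007); arXiv:math-ph/0610087.

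\bibitem[KS]{KS} E. Knobloch and M. Silber, \emph{Travelling wave convection in a rotating layer}, Geophys. Astrophys. Fluid Dyn. 51 (1990).

\bibitem[KL]{KL} G. K\"uppers and D. Lortz, \emph{Transition from laminar convection to thermal turbulence in a rotating fluid layer}, J. Fluid Mech. 35 (1969).

\bibitem[L]{L} E.~N. Lorenz, \emph{Deterministic nonperiodic flow}, J. Atmos. Sci. 20 (1963).

\bibitem[M]{M} A. Mielke, \emph{Mathematical analysis of sideband instabilities with application to Rayleigh--B\'enard convection}, J. Nonlinear Sci. 7 (1997).

\bibitem[P]{P} O.~M. Podvigina, \emph{Instability of flows near the onset of convection in a rotating layer with stress-free horizontal boundaries}, Geophys. Astrophys. Fluid Dyn. 102 (2008); see also arXiv:physics/0601075.

\bibitem[PPS]{PPS} Y. Ponty, T. Passot and P.~L. Sulem, \emph{A new instability for finite Prandtl number rotating convection with free-slip boundary conditions}, Phys. Fluids 9 (1997); arXiv:0707.2647.

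\bibitem[R]{R} N. Riahi, \emph{On nonlinear overstable convection rolls in a rotating system}, J. Austral. Math. Soc. Ser. B 25 (1984).

\bibitem[SZJV]{SZJV} A. Sukhtayev, K. Zumbrun, S. Jung and R. Venkatraman, \emph{Diffusive stability of spatially periodic solutions of the Brusselator model}, Comm. Math. Phys. 358 (2018).

\bibitem[WZ]{WZ} A. Wheeler and K. Zumbrun, \emph{Diffusive stability of convective Turing patterns}, arXiv preprint (2021).

\bibitem[ZS]{ZS} A. Zippelius and E.~D. Siggia, \emph{Stability of finite-amplitude convection}, Phys. Fluids 26 (1983).

\end{thebibliography}

\end{document}
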